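\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\sE}{\mathcal E}
\newcommand{\sC}{\mathcal C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cs}{cs}
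\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\begin{document}

\title{Mass Gaps, Chern-Simons Invariants, and Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonvanishing partition function with a mass gap has a low energy limit: on a large closed Riemannian manifold with connection it is asymptotic to a product of local terms and a Chern-Simons invariant. The hypotheses are polynomial bounds on correlation functions and rapid decay of the two-point function. If the partition function is reflection positive and has a unique ground state, then the limit obeys a bordism formula, and the deformation classes of such partition functions form the Anderson dual of bordism. No effective field theory is assumed. An appendix treats the invariant theory of gauge invariant polynomial functionals.
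\end{abstract}
\maketitle

\section{Introduction}

Since Weyl's work on the eigenvalues of a drum it has been known that global invariants of a large space tend to be sums of local contributions. The trace of the heat operator is the model. When lengths are multiplied by $\lambda$ it has an expansion in powers of $\lambda$ whose coefficients are integrals of curvature polynomials, and invariant theory \cite{Gi,ABP} singles out the Chern-Weil forms among these. Freed and Hopkins \cite{FH1} showed that no other differential forms can be attached naturally to a connection. In odd dimensions the Chern-Weil forms have secondary invariants \cite{ChS,APS}, which do not feel the scale and are not integrals of local densities.

Physicists expect that nothing else survives in the partition function of a quantum system with an energy gap. The classification of phases of matter by bordism, proposed by Kapustin \cite{Ka} and developed by Freed and Hopkins \cite{FH2}, rests on this expectation. The latter paper passes from physics to homotopy theory by two principles, stated there as heuristics. One says that a gapped system is described at low energy by a theory which is topological up to an invertible factor. The other says that this description determines the phase.

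We prove both principles for partition functions of continuum systems with a unique ground state. Our hypotheses are versions, on curved manifolds, of the Osterwalder-Schrader axioms \cite{OS}. Let $Z$ be a nowhere zero invariant of closed Riemannian $n$-manifolds $X$ with a connection. Suppose the derivatives of $\log Z$ grow at most polynomially with the volume, and the second derivative decays rapidly away from the diagonal. Our first result (Theorem~\ref{thm:A}) is an asymptotic expansion
\begin{equation}\label{eq:intro}
 Z(\lambda X)\sim Z_\infty(X)\,\exp\Bigl(\,\sum_{j\ge0}\lambda^{n-j}\int_XL_j\Bigr),\qquad \lambda\to\infty,
\end{equation}
in which the $L_j$ are curvature polynomials and $Z_\infty$ depends on the geometry only as a Chern-Simons invariant does. This part allows degenerate ground states. Suppose next that $Z$ is reflection positive and has a unique ground state. We prove (Theorem~\ref{thm:B}) that the $L_j$ are the same for all manifolds and can be chosen so that $Z_\infty(\partial W)=\exp(2\pi i\int_W\omega)$ for a Chern-Weil form $\omega$. Finally (Theorem~\ref{thm:C}), the deformation classes of such $Z$ with symmetry type $H$ form the group
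\[
 [MTH,\Sigma^{n+1}I\ZZ]
\]
predicted in \cite{FH2}, including its nontorsion part.

Earlier derivations of this group begin with an invertible field theory. Freed and Hopkins \cite{FH2} treat extended topological theories, Yonekura \cite{Y} nonextended topological theories, and Grady \cite{Gr} extended theories which need not be topological. Yamashita and Yonekura \cite{YY} take the formula for $Z_\infty(\partial W)$ as a physical hypothesis and build from it a model of the Anderson dual. Here there is no exact gluing law to start from, and the existence of the limit is the main point. That clustering and gauge invariance should force a Chern-Simons action in the scaling limit is an idea of Fr\"ohlich, Kerler, and Studer \cite{FK,FS}, who applied it to quantum Hall fluids. In the proofs we use three known devices: the trace inequality of \cite{MM,MW}, the handle argument of \cite{KKNO,Y}, and the classification of locally variational tensors, due to Anderson \cite{A} for metrics and treated in \cite{BBH} for metrics with gauge fields. The appendix proves the version of the last which we need, using the Koszul algebra of \cite{FH1}.

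Our theorems concern partition functions of systems which can be coupled to a background metric. We do not derive the axioms from a lattice Hamiltonian, nor verify them in an interacting model. When the ground state is degenerate we obtain \eqref{eq:intro} separately for each diffeomorphism type, and we do not construct a field theory from the limits.

We set out the hypotheses in \S\S\ref{sec:gap}--\ref{sec:rp}, state the theorems in \S\ref{sec:main}, and prove them in \S\ref{sec:proofs}.

\tableofcontents

\section{What is a gapped partition function?}\label{sec:gap}

Fix $n\ge2$ and a \emph{symmetry type} \cite[\S2]{FH2}. This is a sequence of compact Lie groups $H_1\subset H_2\subset\cdots$ with compatible homomorphisms $\rho\colon H_d\to O_d$ whose images contain $SO_d$, such that $H_d$ is the full inverse image of $O_d\subset O_{d+1}$. We embed $O_d$ as the stabilizer of the first basis vector. If $\fk$ is the Lie algebra of $\ker\rho$, there are compatible $H_d$-invariant splittings $\fh_d=\so_d\oplus\fk$. Examples are $SO_d\times G$ and $\mathrm{Spin}_d\times G$ for $G$ compact, $\mathrm{Spin}^c_d$, and $\mathrm{Pin}^\pm_d$.

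\begin{definition}
A $d$-dimensional \emph{background} $X$ is a compact $d$-manifold $M$, a principal $H_d$-bundle $P\to M$, and a \emph{field} $\phi=(e,a)$. Here $e\colon TM\to P\times_{H_d}\RR^d$ is an isomorphism and $a$ is the $\fk$-component of a connection on $P$.
\end{definition}

The isomorphism $e$ defines a metric. Its Levi-Civita connection and $a$ combine to a connection $\Theta$ on $P$, with curvature $\Omega$. Backgrounds are closed and $n$-dimensional unless we say otherwise. The fields on $P$ form an open subset of an affine space, whose tangent vectors $v=(v_e,v_a)$ we call \emph{variations}. They are 1-forms with values in the bundle associated to $\RR^n\oplus\fk$, and $\|v\|_m$ denotes the $C^m$ norm defined by $e$ and $\Theta$. For $\lambda>0$ the background $\lambda X$ has field $(\lambda e,a)$.

A \emph{sector} is an equivalence class of backgrounds under isomorphisms and smooth paths of fields, in other words a diffeomorphism type of $H_n$-manifold. It is \emph{irreducible} if any two pointed backgrounds $(X,p)$ in it, $p\in P$, are related by isomorphisms and paths in $(\phi,p)$. This holds if $P$ is connected. It also holds for the \emph{sphere sector}, that of $\partial D^{n+1}$, since $H_{n+1}$ acts by automorphisms of the round sphere and is transitive on $P$.

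Assign weight $i+2$ to $\nabla^i\Omega$, weight $i$ to $\nabla^iv_e$, and weight $i+1$ to $\nabla^iv_a$. A \emph{local invariant} of weight $j$ is an $H_n$-invariant complex polynomial $L$ of weight $j$ in the $\nabla^i\Omega$. A \emph{local 1-form} of weight $j$ is a 1-form $\alpha(v)=\int_XQ$ on the space of fields, where $Q$ is an invariant polynomial of weight $j$ in the $\nabla^i\Omega$ and $\nabla^iv$ which is linear in $v$. Scaling by $\lambda$ multiplies both $\int_XL$ and $\alpha$ by $\lambda^{n-j}$.

For $n=2r-1$ let $I$ be the space of complex polynomials $\omega$ of degree $r$ on $\fh_n$ with $\omega\circ\mathrm{Ad}_h=\det\rho(h)\,\omega$. For $n$ even set $I=0$. The variation of the Chern-Simons invariant of $\omega\in I$ is the local 1-form of weight $n$
\begin{equation}
 \cs_\omega(v)=2\pi i\,r\int_X\omega(\dot\Theta,\Omega,\dots,\Omega),
\end{equation}
where $\dot\Theta$ is the variation of $\Theta$ induced by $v$. (The integrand is a form twisted by the orientation bundle.) Each $\omega\in I$ is uniquely a polynomial in the Pontrjagin polynomials with coefficients in polynomials on $\fk$, and the same formula extends it to $\fh_{n+1}$. We write $\int_W\omega$ for the integral of $\omega(\Omega)$ over an $(n+1)$-dimensional background $W$.

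We only ask for a partition function on large, slowly varying backgrounds. Call $X$ \emph{$m$-flat} if its injectivity radius exceeds $m$ and $|\nabla^i\Omega|<1/m$ for $i\le m$. Scaling by $\lambda\ge1$ preserves $m$-flatness and does not increase the norms of variations, and any $\lambda X$ is $m$-flat for $\lambda$ large. A point $p\in P$ determines a \emph{normal chart}, consisting of geodesic coordinates and the trivialization by radial parallel transport. We use some standard facts. The Taylor coefficients of $\phi$ and $v$ in a normal chart are universal polynomials in the $\nabla^i\Omega$ and $\nabla^iv$ \cite[Appendix II]{ABP}. On a sufficiently flat background, the field in each normal chart is as close as we like to the flat field $(dx,0)$, in any given $C^k$ norm on any given ball $U(r)\subset\RR^n$. Conversely, $X$ is $m$-flat if every point is the center of a large enough chart in which the field is close enough to $(dx,0)$.

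\begin{definition}\label{def:gap}
A \emph{partition function} on a collection of sectors is a smooth,\footnote{on smooth finite dimensional families of fields. Since the space of variations is Fr\'echet, all derivatives then exist and are jointly continuous \cite{KM}.} isomorphism invariant, $\CC^\times$-valued function $Z$ on the $m_0$-flat backgrounds in those sectors, for some $m_0$. Let $\Gamma_k$ be the $k^{\text{th}}$ derivative of $\log Z$ with respect to the field. We say $Z$ is \emph{gapped} if:
\begin{itemize}
\item[(G1)] for every $k\ge1$ there is an $m$ such that on all $m$-flat $X$
\[ |\Gamma_k(u_1,\dots,u_k)|\le m\,(\vol X)^m\,\|u_1\|_m\cdots\|u_k\|_m\,; \]
\item[(G2)] there is a $c$, and for every $N$ an $m$, such that on all $m$-flat $X$
\[ |\Gamma_2(u,w)|\le m\,(\vol X)^c\,\ell^{-N}\,\|u\|_m\|w\|_m \]
whenever the supports of $u$ and $w$ are at distance at least $\ell\ge1$.
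\end{itemize}
\end{definition}

In physics $\Gamma_k$ is the connected $k$-point function of the stress tensor and the currents. So (G1) is temperedness, and (G2) is a weak form of the exponential clustering which defines a mass gap. The free scalar field $Z=\det_\zeta(\Delta+1)^{-1/2}$ is the motivating case. For disjoint supports its two-point function is $\frac12\Tr\bigl((\Delta+1)^{-1}\dot\Delta_u(\Delta+1)^{-1}\dot\Delta_w\bigr)$, and (G2) expresses the decay of the Green's function. We will not need this case and do not carry out the estimates.

\begin{example}[invertible theories]\label{ex:inv}
The partition function of a smooth invertible field theory, extended or not, satisfies
\[ Z(A\cup B)\,Z(A'\cup B')=Z(A\cup B')\,Z(A'\cup B) \]
whenever the four backgrounds are glued along the same germ of a hypersurface. Any $Z$ with this property is gapped. Indeed, $\Gamma_2(u,w)=0$ if the supports are disjoint. If $u_1$ is supported in a unit ball, we can compute $\Gamma_k(u_1,\dots,u_k)$ after cutting off the field and the $u_i$ in a normal chart and transplanting them to a fixed flat torus. There $\Gamma_k$ is bounded near the flat field, by continuity. A partition of unity gives (G1).
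\end{example}

\begin{problem}\label{pr:1}
Describe the behavior of $Z_\lambda(X)=Z(\lambda X)$ as $\lambda\to\infty$.
\end{problem}

\section{Reflection positivity and phases}\label{sec:rp}

We recall the analog of orientation reversal \cite[\S4]{FH2}. Let $E\in\so_{n+1}$ generate rotation in the first two coordinates and set $\kappa=\exp(\pi E)\in H_{n+1}$. Conjugation by $\kappa$ is an involution $\theta$ of $H_n$ which fixes $H_{n-1}$. The \emph{conjugate} $\bar X$ is obtained by twisting the action on $P$ by $\theta$ and changing the sign of the first component of $e$. Thus $\partial([0,1]\times X)=X\sqcup\bar X$. The element $\kappa^2\in\ker\rho$ is central, so it is an automorphism of every background. Twisting a gluing along a separating hypersurface by $\kappa^2$ therefore does not change the isomorphism class, and we ignore such twists. A local invariant is \emph{real} if $L(\bar X)=\overline{L(X)}$ pointwise.

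Let $Y$ be a closed $(n-1)$-dimensional background with bundle $P_Y$. The product $\RR\times Y$ has bundle $\RR\times P_Y\times_{H_{n-1}}H_n$, and $(t,q,h)\mapsto(-t,q,\theta h)$ identifies it with its conjugate. A \emph{filling} of $Y$ is a compact $n$-dimensional background with a collar $(-\delta,0]\times Y$ of its boundary. Two fillings $A,B$ glue to a closed background $A\cup\bar B$. Let $S^1_\beta\times Y$ denote the double of $[0,\beta/2]\times Y$.

\begin{definition}
A \emph{gapped system} is a gapped partition function $Z$ on all sectors which is multiplicative under disjoint union and \emph{reflection positive}: the matrix $Z(A_i\cup\bar A_j)$ is hermitian and positive semidefinite whenever the $A_i$ are fillings of the same $Y$, with collars of length at least $m_0$, and all $A_i\cup\bar A_j$ are $m_0$-flat. It has a \emph{unique ground state} if for every $Y$
\begin{equation}\label{eq:ugs}
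 \lim_{\lambda\to\infty}\frac{Z_\lambda(S^1_1\times Y)^2}{Z_\lambda(S^1_2\times Y)}=1 .
\end{equation}
\end{definition}

If $Z_\lambda(S^1_\beta\times Y)=\Tr e^{-\beta\lambda\mathcal H}$ for a Hamiltonian $\mathcal H$ on $\lambda Y$, then \eqref{eq:ugs} says that the Gibbs state at temperature $1/\lambda$ becomes pure. Taking $Y$ empty in reflection positivity gives $Z(\bar X)=\overline{Z(X)}$. All these conditions are preserved by products, and by multiplication by $\exp\int L$ for $L$ real.

\begin{definition}
A \emph{deformation} is a family $Z^t$, $0\le t\le1$, of gapped systems with unique ground state such that each $Z^t(X)$ is continuous in $t$, and $m_0$ and the constants in (G1) and (G2) are independent of $t$. A \emph{phase} is a deformation class.
\end{definition}

The uniformity in $t$ is the requirement that the gap stay open.

\begin{problem}\label{pr:2}
Compute the monoid of phases.
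\end{problem}

The answer is built from the following objects \cite{ChS,HS,YY}. Backgrounds with boundary are always products near the boundary.

\begin{definition}
A \emph{Chern-Simons character} is a pair $(\omega,\tau)$ of a real $\omega\in I$ and a multiplicative invariant $\tau$ of closed backgrounds, with values in the unit circle $\TT$, such that
\[ \tau(\partial W)=\exp\Bigl(2\pi i\int_W\omega\Bigr) \]
for every compact $(n+1)$-dimensional background $W$.
\end{definition}

Let $\sC$ be the group of characters. The bordism groups $\pi_kMTH$ of $H$-manifolds are finitely generated. By the theorems of Chern-Weil and Thom, integration identifies the real points of $I$ with $\Hom(\pi_{n+1}MTH,\RR)$. There results an exact sequence
\begin{equation}
 0\to\Hom(\pi_nMTH,\TT)\to\sC\to\Hom(\pi_{n+1}MTH,\ZZ)\to0 .
\end{equation}
(An integral $\omega$ defines $\tau$ on boundaries, and $\tau$ extends because $\TT$ is divisible.) Topologize $\sC$ so that the kernel is open. Then $\pi_0\sC$ is a split extension of $\Hom(\pi_{n+1}MTH,\ZZ)$ by $\Ext(\pi_nMTH,\ZZ)$. So is the group of maps into the Anderson dual, whence
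\begin{equation}
 \pi_0\sC\cong[MTH,\Sigma^{n+1}I\ZZ].
\end{equation}
See \cite[Appendix B]{HS} and \cite{YY} for a canonical isomorphism.

\begin{lemma}\label{lem:polygon}
Let $A_1,\dots,A_k$ be fillings of $Y$, with indices read modulo $k$. Then $\coprod_i A_i\cup\bar A_{i+1}$ bounds a background on which $\omega(\Omega)=0$ for all $\omega\in I$. If $k=1$ and $A_1$ is a disk, this background is a disk.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a right-angled $2k$-gon with a metric which is a product near the sides. Since $E$ commutes with $H_{n-1}$, the product $\Sigma\times Y$ is a background with corners. Glue $[0,1]\times A_i$ to it along alternate sides. Take the other sides short, and shorten the collars of the $A_i$ to compensate. On each piece the Pontrjagin forms and the $\fk$-curvature are pulled back from $Y$ or from $A_i$, so $\omega(\Omega)$ vanishes for degree reasons.
\end{proof}

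\begin{proposition}\label{prop:char}
If $(\omega,\tau)\in\sC$, then $\tau$ is a scale invariant gapped system with a unique ground state.
\end{proposition}

\begin{proof}
A path of fields defines a background on a cylinder, and Stokes' theorem gives $d\log\tau=\cs_\omega$. This implies scale invariance, (G1), and (G2). Set $\tau_{ij}=\tau(A_i\cup\bar A_j)$. By Lemma~\ref{lem:polygon} we have $\tau_{ii}=1$ and $\tau_{ij}\tau_{jk}\tau_{ki}=1$. Hence $\tau_{ij}=\tau_{i1}\overline{\tau_{j1}}$ is positive semidefinite. Finally, \eqref{eq:ugs} holds since $S^1_\beta\times Y$ is a double.
\end{proof}

\section{The low energy limit}\label{sec:main}

Here is the solution to Problem~\ref{pr:1}. It uses no positivity.

\begin{theorem}\label{thm:A}
Let $Z$ be a gapped partition function on an irreducible sector. There exist local invariants $L_j$ of weight $j\ge0$, a polynomial $\omega\in I$, and a $\CC^\times$-valued invariant $Z_\infty$ with $d\log Z_\infty=\cs_\omega$, such that for every $X$ in the sector and every $J\ge n$
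\begin{equation}\label{eq:exp}
 Z(\lambda X)=Z_\infty(X)\,\exp\Bigl(\,\sum_{j\le J}\lambda^{n-j}\int_XL_j+O(\lambda^{n-J-1})\Bigr).
\end{equation}
The estimate is uniform on compact smooth families of backgrounds.
\end{theorem}

In particular there are no fractional powers or logarithms of $\lambda$, and for $n$ even $Z_\infty$ is independent of the metric and connection.

\begin{remark}\label{rem:red}
The proof uses only the group $H_n$ and the splitting of its Lie algebra. For any connected $M$ we may replace $P$ by one of its components and $H_n$ by the stabilizer of that component. So the theorem applies to every connected sector, with $L_j$ and $\omega$ invariant under an open subgroup of $H_n$.
\end{remark}

Nothing in Definition~\ref{def:gap} compares different sectors. That is the role of the remaining axioms.

\begin{theorem}\label{thm:B}
Let $Z$ be a gapped system with a unique ground state. There exist real local invariants $L_j$ and a Chern-Simons character $(\omega,\tau)$ such that \eqref{eq:exp} holds with $Z_\infty=\tau$ for all closed backgrounds $X$. The class of $(\omega,\tau)$ in $\pi_0\sC$ depends only on $Z$.
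\end{theorem}

By Example~\ref{ex:inv} this includes smooth reflection positive invertible theories, for which it establishes the hypothesis of \cite{YY} up to the local terms in \eqref{eq:exp}. Next is the solution to Problem~\ref{pr:2}.

\begin{theorem}\label{thm:C}
The low energy limit induces an isomorphism
\[
 \{\textnormal{phases of $n$-dimensional gapped systems with a unique ground state}\}\;\cong\;[MTH,\Sigma^{n+1}I\ZZ].
\]
\end{theorem}

\begin{corollary}
A gapped system with a unique ground state is invertible up to deformation: $Z\overline Z$ can be deformed to the constant function $1$.
\end{corollary}

\begin{example}
Let $n=3$ and let the internal symmetry group be $\TT$. Then $\omega=\frac k2c_1^2+\frac c{24}p_1$, where up to sign conventions $k$ is the Hall conductance and $c$ the chiral central charge. Theorem~\ref{thm:B} quantizes both. For $H=SO\times\TT$, evaluation on $\CC\mathbb P^2$ gives $k\in2\ZZ$ and $c\in8\ZZ$. For $H=\mathrm{Spin}\times\TT$, evaluation on $S^2\times S^2$ and on a K3 surface gives $k\in\ZZ$ and $c\in\frac12\ZZ$. For $n=4$ and $H=\mathrm{Pin}^+$ there are exactly sixteen phases, by the computation in \cite{KT}.
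\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{The asymptotic expansion}

We use an elementary inequality: if $f$ is smooth on $[0,h]$, then
\begin{equation}\label{eq:interp}
 |f^{(j)}(0)|\le C_j\bigl(h^{-j}\sup|f|+h\sup|f^{(j+1)}|\bigr).
\end{equation}
It follows from Taylor's theorem and the equivalence of norms on polynomials of degree at most $j$. For a quantity $F$ depending on a background $X$ and a variation $v$, write $F\lesssim F'$ if there is an $m$ such that
\[ |F|\le m\,(\vol X)^m\,\|v\|_m\,F' \]
whenever the backgrounds involved are $m$-flat. Here $m$ may depend on the integer indices in the statement and on the constants in Definition~\ref{def:gap}, but not otherwise on $Z$ or the sector.

\begin{lemma}\label{lem:exp}
Under the hypotheses of Theorem~\ref{thm:A} there are local 1-forms $\alpha_j$ of weight $j$ such that for every $J$ and all $\lambda\ge1$
\[
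 d\log Z_\lambda(v)-\sum_{j\le J}\lambda^{n-j}\alpha_j(v)\;\lesssim\;\lambda^{n-J-1/2}.
\]
\end{lemma}

The idea is to compute the response near a point of $\lambda X$ on a much smaller background, where the field differs so little from a fixed one that Taylor's theorem applies.

\begin{proof}
\emph{Step 1: grafting.} For a field or variation $\varphi=(e_\mu dx^\mu,a_\mu dx^\mu)$ on a ball, and $0\le s\le1$, put
\[ \varphi^s=\bigl(e_\mu(sx)\,dx^\mu,\;s\,a_\mu(sx)\,dx^\mu\bigr). \]
If $\varphi$ is a field in a normal chart, then $\varphi^{1/\lambda}$ is the field scaled by $\lambda$, in its own normal chart, and $\varphi^0$ is flat. Fix smooth radial functions $\chi$ and $\psi$, where $\chi=1$ on $U(2)$ and is supported in $U(3)$, while $\psi$ is supported in $U(1)$ and has integral one.

Take two pointed backgrounds in the sector, a \emph{host} $(X,p)$ and a \emph{guest} $(X',p')$, with fields $\phi$ and $\varphi$ in their normal charts. Let $v$ be a variation of the guest. Let $X(s)$ be the host with its field replaced in the chart by $\chi\varphi^s+(1-\chi)\phi$. It is as flat as we like if host and guest are flat enough. For $R\ge1$ and $0\le\epsilon\le1/R$, the background $RX(\epsilon R)$ has field $\varphi^\epsilon$ on the ball $|y|<2R$, where $y=Rx$. Let $e^\epsilon$ be the first component of $\varphi^\epsilon$. In the coordinate $y$ define
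\[
 u_\epsilon=\frac{\psi\,v^\epsilon}{\det e^\epsilon},\qquad\qquad G(R,\epsilon)=\Gamma_1(u_\epsilon)\ \text{ computed on }RX(\epsilon R).
\]
The volume of this background is $O(R^n\vol X)$, and the $i^{\text{th}}$ derivative of its field with respect to $\epsilon$ has norm $O(R^i)$. So the chain rule and (G1) give constants $c_j\ge1$ with
\begin{equation}\label{eq:a}
 \partial_\epsilon^jG\lesssim R^{c_j}.
\end{equation}

Let $\xi$ be the vector field $\chi\,x^\mu\partial_\mu$, lifted to $P$ by the trivialization. On the fixed bundle $P$ the operator $R\partial_R-\mathcal L_\xi$ annihilates $u_\epsilon$, and it annihilates the field over $|x|<2$, because in the coordinate $y$ neither depends on $R$. Applied to the field it therefore yields a variation $w$ supported outside $|y|<2R$, and $\|w\|_m$ is bounded independently of $R$ and $\epsilon$. Since $Z$ is invariant under the flow of $\xi$, we have $R\,\partial_RG=\Gamma_2(u_\epsilon,w)$. The supports are at distance at least $R$, so by (G2)
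\begin{equation}\label{eq:b}
 \partial_RG\lesssim R^{-N}\qquad\text{for every }N.
\end{equation}

\emph{Step 2: the Taylor coefficients converge.} Let $g_j(R)=\partial^j_\epsilon G(R,0)/j!$. For $R\le R'\le2R$ apply \eqref{eq:interp} to $G(R',\cdot)-G(R,\cdot)$ with $h=\frac12R^{-N-c_{j+1}}$. By \eqref{eq:a}, and \eqref{eq:b} with a larger exponent, $g_j(R')-g_j(R)\lesssim R^{-N}$. Summing over dyadic intervals, we see that $g_j(R)$ has a limit $g_j$, and $g_j(R)-g_j\lesssim R^{-N}$ for every $N$. Now integrate \eqref{eq:b} from $R$ to $1/\epsilon$ and apply Taylor's theorem to $G(R,\cdot)$:
\[
 G(1/\epsilon,\epsilon)-\sum_{j\le J}g_j\epsilon^j\;\lesssim\;R^{-N}+R^{c_{J+1}}\epsilon^{J+1}.
\]
Choose $R$ with $R^{c_{J+1}}=\epsilon^{-1/2}$, and then $N$ large. We obtain
\begin{equation}\label{eq:c}
 G(1/\epsilon,\epsilon)-\sum_{j\le J}g_j\epsilon^j\;\lesssim\;\epsilon^{J+1/2}.
\end{equation}

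\emph{Step 3: the limits are local.} We claim $g_j$ does not depend on the host. By irreducibility two $m$-flat hosts are joined by a path. We can make the path $m$-flat: first scale up, then follow the scaled path, then scale down. By isotopy extension we may assume the normal chart on $U(3)$ is constant along the path. The derivative of $G$ along the path is then $\Gamma_2(u_\epsilon,w)$ for a bounded $w$ supported outside $|y|<2R$. So the functions $G$ for the two hosts differ by $O(R^{-N})$, with a constant depending on the path. As in Step~2, \eqref{eq:interp} shows that the limits $g_j$ agree.

Now fix the host. At $\epsilon=0$ the background $RX(0)$ does not depend on the guest. By the chain rule, $g_j(R)$ is a polynomial of weight $j$ in the Taylor coefficients of $\varphi$ and $v$ at the origin, linear in $v$. These polynomials form a finite dimensional space, and a finite dimensional space of functions is closed under pointwise limits. Hence on all sufficiently flat guests $g_j$ is given by one polynomial $Q_j$ of weight $j$ in the $\nabla^i\Omega$ and $\nabla^iv$. When host and guest coincide, $G$ depends only on the point of $M$ below $p$, since $\chi$ and $\psi$ are radial. So we may average $Q_j$ over $H_n$. Set $\alpha_j=\int Q_j$.

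\emph{Step 4: summation.} Take host and guest equal to $(X,p)$, with $p$ over $x\in M$, and put $\epsilon=1/\lambda$. Then $X(1)=X$, so $G_x(\lambda,\epsilon)$ is computed on $\lambda X$. Let $\vartheta(x,z)$ be the volume density at $z$ in normal coordinates centered at $x$. It is symmetric in $x$ and $z$ \cite[Chapter 6]{Be}, so
\[
 \int_M\lambda^n\,\psi\bigl(\lambda\,\mathrm{dist}(x,z)\bigr)\,\vartheta(x,z)^{-1}\,dx=1\qquad\text{for all }z.
\]
The integrand times $v(z)$, viewed as a variation of $\lambda X$, is $\lambda^nu_\epsilon$. Hence $d\log Z_\lambda(v)=\lambda^n\int_MG_x(\lambda,1/\lambda)\,dx$, and the lemma follows from \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
After an initial rescaling, Lemma~\ref{lem:exp} applies uniformly to any compact smooth family of backgrounds. The 1-form $d\log Z_\lambda$ integrates to zero around the boundary of a 2-simplex of fields, and it vanishes on infinitesimal automorphisms of $P$. So each $\alpha_j$ is closed and vanishes on infinitesimal automorphisms. Let $\zeta=(e,0)$ be the vector field on the space of fields which generates scaling. Cartan's formula gives $d\bigl(\alpha_j(\zeta)\bigr)=(n-j)\alpha_j$. As $\nabla e=0$, the function $\alpha_j(\zeta)$ is the integral of a local invariant of weight $j$. Thus $\alpha_j=d\int L_j$ for $j\ne n$. In the remaining weight, Theorem~\ref{thm:app} gives $\alpha_n=d\int L_n+\cs_\omega$.

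For $J\ge n$ put
\begin{equation}\label{eq:Zp}
 Z'_\lambda(X)=Z(\lambda X)\exp\Bigl(-\sum_{j\le J}\lambda^{n-j}\int_XL_j\Bigr).
\end{equation}
By Lemma~\ref{lem:exp}, applied with $J+1$, we have $d\log Z'_\lambda=\cs_\omega+O(\lambda^{n-J-1})$. Now $Z'_\lambda(X)=Z_1'(\lambda X)$, and $\cs_\omega(\zeta)=0$ because scaling does not change $\Theta$. Therefore
\begin{equation}\label{eq:flow}
 \lambda\,\partial_\lambda\log Z'_\lambda=O(\lambda^{n-J-1}).
\end{equation}
So $Z'_\lambda$ converges at this rate to a nonzero limit $Z_\infty$, independent of $J$, and $d\log Z_\infty=\cs_\omega$.
\end{proof}

\subsection{Handles}

For $0\le k\le n+1$ let $W_k$ be the standard neighborhood of a Morse critical point of index $k$ in dimension $n+1$. It is a disk with corners, a bordism from $B_k^-=S^{k-1}\times D^{n+1-k}$ to $B_k^+=D^k\times S^{n-k}$ with side $[0,1]\times Y_k$, where $Y_k=S^{k-1}\times S^{n-k}$. Fix a background on $W_k$ which is a product near the faces. Then $B^\pm_k$ are fillings of $Y_k$. Rounding the corners with a bigon, as in Lemma~\ref{lem:polygon}, shows that $B_k^+\cup\bar B_k^-$ is in the sphere sector. Since $W_k$ is contractible, its background is unique up to isomorphism and deformation, where the isomorphism covers the identity or a coordinate reflection. Hence every elementary bordism of backgrounds can be deformed to one of the form $W_k\cup([0,1]\times\bar A)$, which goes from $B^-_k\cup\bar A$ to $B^+_k\cup\bar A$.

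\begin{lemma}\label{lem:handle}
Let $z$ be a multiplicative $\CC^\times$-valued invariant of closed backgrounds with $d\log z=\cs_\omega$. Suppose that $z(B_k^+\cup\bar A)/z(B_k^-\cup\bar A)$ is independent of $A$ for $1\le k\le n$. Let $c=z(D\cup\bar D)$, where $D$ is an $n$-disk. Then for all compact $W$
\[ z(\partial W)=c^{\chi(W)}\exp\Bigl(2\pi i\int_W\omega\Bigr), \]
where $\chi(W)$ is the Euler number. If $n$ is odd, then $c^2=1$.
\end{lemma}

\begin{proof}
For a bordism $W$ from $X_0$ to $X_1$ set $F(W)=z(X_1)z(X_0)^{-1}\exp(-2\pi i\int_W\omega)$. By Stokes' theorem $F$ is unchanged when the field is deformed. It is multiplicative under composition and equals $1$ on cylinders. By hypothesis, and by multiplicativity if $k$ is $0$ or $n+1$, it has the same value $f_k$ on all elementary bordisms of index $k$. Cancelling a pair of handles gives $f_kf_{k+1}=1$. Hence $F(W)=f_0^{\chi(W)}$ when $X_0$ is empty, and $f_0=c$ by Lemma~\ref{lem:polygon}. For the last assertion let $W$ be the double of the disk constructed in that lemma.
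\end{proof}

\begin{lemma}\label{lem:unique}
If $L$ has weight $n$ and $d\int L=\cs_\omega$, then $\omega=0$ and $\int_{\partial W}L=\chi(W)\int_{D\cup\bar D}L$ for all $W$.
\end{lemma}

\begin{proof}
Let $b=\int_{D\cup\bar D}L$. Apply Lemma~\ref{lem:handle} to $\exp(t\int L)$ for all real $t$. We find $\int_{\partial W}L=b\,\chi(W)+2\pi i\int_W\omega$, with $b=0$ if $n$ is odd. In that case $\int_W\omega=0$ for all closed $W$, so $\omega=0$. If $n$ is even, then $I=0$.
\end{proof}

\subsection{Comparison of sectors}

Let $Z$ be a gapped system with a unique ground state. From now on $L_j$, $\omega$, and $\alpha_j$ are the data attached by Theorem~\ref{thm:A} to the sphere sector. As local expressions they make sense on every background. The sphere sector is self-conjugate and $Z(\bar X)=\overline{Z(X)}$, so each $\alpha_j$ is fixed by the involution which conjugates both the background and the value. This involution preserves local invariants and takes $\cs_\omega$ to $\cs_{\bar\omega}$. After averaging we may assume that $L_j$ and $\omega$ are real.

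Fix $J\ge n$, put $\eta=\lambda^{n-J-1}$, and define $Z'_\lambda$ on all sectors by \eqref{eq:Zp}. For fillings of $Y$ set
\[ \langle A,B\rangle=Z'_\lambda(A\cup\bar B). \]
On the span of finitely many fillings this is a positive semidefinite hermitian form for $\lambda$ large. By Remark~\ref{rem:red}, applied to each component, every background $X$ has its own 1-forms $\alpha_j^X$ and densities $L_j^X$. Call $X$ \emph{good} if $\alpha_j^X=\alpha_j$ throughout its sector for all $j\le J$. In that case the proof of Theorem~\ref{thm:A} shows that $Z'_\lambda=Z_\infty(1+O(\eta))$ on the sector, with $d\log Z_\infty=\cs_\omega$. We must show that every $X$ is good.

Suppose $X$ contains a \emph{neck}, that is, a region isomorphic to the product of an interval with $Y$. Let $X_\beta$ be the result of lengthening the neck by $\beta$. This can be done by an affine change of $e$ which leaves $\Theta$ unchanged, so Chern-Simons terms do not contribute. Theorem~\ref{thm:A} gives, for fixed $\beta$,
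\begin{equation}\label{eq:neck}
 \log|Z'_\lambda(X_\beta)|=\log|Z'_\lambda(X)|-\beta\,\sE(X)+O(\eta),
\end{equation}
where the \emph{energy} of the neck is
\[ \sE(X)=\mathrm{Re}\sum_{j\le J}\lambda^{n-j}\int_{[0,1]\times Y}(L_j-L_j^X). \]
It vanishes if $X$ is good. We order energies by their values for large $\lambda$. As they involve only powers $\lambda^i$ with $i\ge n-J$, an inequality between energies which holds up to $O(\eta)$ holds exactly. On $S^1_\beta\times Y$ all local integrals are proportional to $\beta$, and \eqref{eq:ugs} fixes the constant term:
\begin{equation}\label{eq:torus}
 Z'_\lambda(S^1_\beta\times Y)=\exp\bigl(-\beta\,\sE(S^1\times Y)+O(\eta)\bigr).
\end{equation}

\begin{lemma}\label{lem:long}
For $\beta=\lambda^{J+1}$ we have $\beta^{-1}\log|Z'_\lambda(X_\beta)|=-\sE(X)+O(\eta)$.
\end{lemma}

\begin{proof}
The backgrounds $\lambda X_\beta$ become flat uniformly in $\beta\ge0$. Let $f(\beta)=\log|Z'_\lambda(X_\beta)|$. We can lengthen the neck in either of two disjoint subintervals, by variations $u$ and $w$, and the subtracted terms in \eqref{eq:Zp} are affine in $\beta$. So $f''=\mathrm{Re}\,\Gamma_2(u,w)$. On $\lambda X_\beta$ the supports are at a distance proportional to $\lambda$, and (G2) gives $f''=O(\lambda^{-N})$ for every $N$, uniformly for $\beta\le\lambda^{J+1}$. By \eqref{eq:neck} it follows that $f'=-\sE(X)+O(\eta)$ in this range. Finally, $f(0)=O(\lambda^n)$.
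\end{proof}

Let $T$ be the linear operator which lengthens the collar of a filling by one. The next inequality is that of \cite{MM,MW}.

\begin{lemma}\label{lem:trace}
If $f_1,\dots,f_l$ are orthonormal linear combinations of fillings of $Y$, then
\[ \Bigl|\sum_i\langle Tf_i,f_i\rangle\Bigr|^2\le l\;Z'_\lambda(S^1_2\times Y). \]
\end{lemma}

\begin{proof}
The cylinder $C=[0,1]\times Y$ and the disjoint unions $A\sqcup\bar B$ are fillings of the same background. By multiplicativity,
\[
 \langle A\sqcup\bar B,A'\sqcup\bar B'\rangle=\langle A,A'\rangle\langle B',B\rangle,\quad
 \langle A\sqcup\bar B,C\rangle=\langle TA,B\rangle,\quad
 \langle C,C\rangle=Z'_\lambda(S^1_2\times Y).
\]
Extend $A\sqcup\bar B$ sesquilinearly, and apply the Cauchy-Schwarz inequality to $\sum_i f_i\sqcup\bar f_i$ and $C$.
\end{proof}

\begin{lemma}\label{lem:ineq}
For fillings $A,B$ of $Y$, and the necks along $Y$,
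\begin{enumerate}
\item $\sE(A\cup\bar A)+\sE(B\cup\bar B)\le2\,\sE(A\cup\bar B)$;
\item $\sE(A\cup\bar A)\ge\sE(S^1\times Y)$;
\item $\sE(S^1\times Y)\ge0$ if $Y=Y_k$, $1\le k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) lengthen both collars by $\frac12\lambda^{J+1}$, then apply Cauchy-Schwarz and Lemma~\ref{lem:long}. For (ii) take $l=1$ and $f_1=A/\|A\|$ in Lemma~\ref{lem:trace}, and use \eqref{eq:neck} and \eqref{eq:torus}.

It suffices to prove (iii) for each component $Y$ of $Y_k$. The sphere $B_k^+\cup\bar B_k^-$ contains a neck on $Y$. Remove a small ball away from the neck and make the field a product near the new boundary. We obtain a disk $D$ with the neck in its interior. Since $D$ is contractible, we can deform $S^1\times Y$ to a background $X=D\cup\bar A$, in such a way that a chosen frame of $D$ lies in any prescribed component of $P$. So we can arrange that a point of $P_Y$ lies in the same component for the new neck as it did for the original neck of $S^1\times Y$. As $Y$ is connected, the densities $L_j^X$ then agree on the two necks, and $\sE(X)=\sE(S^1\times Y)$. Lengthen the neck inside $D$ by $\beta=\lambda^{J+1}$. By Cauchy-Schwarz,
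\[ |Z'_\lambda(D_\beta\cup\bar A)|^2\le Z'_\lambda(D_\beta\cup\bar D_\beta)\;Z'_\lambda(A\cup\bar A). \]
Take logarithms, divide by $\beta$, and apply Lemma~\ref{lem:long}. The double $D\cup\bar D$ is in the sphere sector, so its pair of necks has energy zero. The last factor contributes $O(\eta)$. Hence $-2\sE(X)\le O(\eta)$.
\end{proof}

Call a filling $A$ of $Y_k$ \emph{good} if $A\cup\bar B$ or $B\cup\bar A$ is good for some $B$.

\begin{lemma}\label{lem:rank}
If $A,A',B,B'$ are good fillings of $Y_k$, then
\[ \langle B,A\rangle\langle B',A'\rangle=\langle B',A\rangle\langle B,A'\rangle\,(1+O(\eta)). \]
\end{lemma}

\begin{proof}
For a good filling $A$ the three inequalities of Lemma~\ref{lem:ineq} force $\sE(A\cup\bar A)=0$ and $\sE(S^1\times Y_k)=0$. The numbers $\langle TA,A\rangle$ and $\langle TA,TA\rangle$ are values on doubles, so are positive, and by \eqref{eq:neck} both equal $\|A\|^2(1+O(\eta))$. Thus the unit vector $a=A/\|A\|$ satisfies $\|Ta-a\|=O(\eta^{1/2})$.

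Let $b$ be the unit vector of another good filling, and let $s$ be its distance from the line through $a$. We claim $s=O(\eta^{1/2})$. Otherwise $s/\eta^{1/2}\to\infty$ along a sequence $\lambda\to\infty$. The orthonormal vectors $f_1=a$ and $f_2=(b-\langle b,a\rangle a)/s$ then satisfy $\|Tf_i-f_i\|\to0$, and Lemma~\ref{lem:trace} together with \eqref{eq:torus} gives $4\le2$. This proves the claim. It follows that $\langle b,b'\rangle=\langle b,a\rangle\langle a,b'\rangle+O(\eta)$ for any two such unit vectors, and that $|\langle b,a\rangle|\to1$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:good}
Every background is good.
\end{proposition}

\begin{proof}
A handle decomposition of $[0,1]\times X$ builds $X\sqcup\bar X$ from the empty set by surgeries, and a background is good if and only if its components are. Adding or removing a sphere preserves goodness. So suppose $1\le k\le n$ and $B^-_k\cup\bar A$ is good. We show that $X=B_k^+\cup\bar A$ is good. The fillings $A$ and $B_k^\pm$ are good, so by Lemma~\ref{lem:rank}
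\begin{equation}\label{eq:cross}
 Z'_\lambda(B_k^+\cup\bar A)\;Z'_\lambda(B_k^-\cup\bar B_k^-)=Z'_\lambda(B_k^-\cup\bar A)\;Z'_\lambda(B_k^+\cup\bar B_k^-)\,(1+O(\eta)).
\end{equation}
This remains true after we move the fields on $A$ and $B_k^+$ along a path $\gamma$ which is constant on the collars. Both backgrounds on the right are good and $\cs_\omega$ is local, so the right side changes by the factor $\exp(\int_\gamma\cs_\omega+O(\eta))$. Comparing with the left side,
\[ \exp\Bigl(\sum_{j\le J}\lambda^{n-j}\int_\gamma(\alpha_j^X-\alpha_j)\Bigr)=1+O(\eta). \]
Hence these integrals vanish for $j\ne n$ and lie in $2\pi i\ZZ$ for $j=n$. Shrinking $\gamma$ continuously, we see that they all vanish. Integration by parts writes $\alpha_j^X-\alpha_j$, on each component of $X$, as the pairing of $v$ with a universal function of the jet of the field. Every jet in normal form can be produced in a small ball of that component away from the collars. So this function is zero.
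\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:good} holds for every $J$, so \eqref{eq:exp} holds on all sectors with the same real $L_j$ and $\omega$. The limit $Z_\infty$ is multiplicative and reflection positive. Letting $\lambda\to\infty$ in \eqref{eq:cross} verifies the hypothesis of Lemma~\ref{lem:handle}, and $c=Z_\infty(D\cup\bar D)$ is positive. If $n$ is odd, then $c=1$, and we set $\tau=Z_\infty$. If $n$ is even, then $\chi(\partial W)=2\chi(W)$. In that case set $\tau(X)=c^{-\chi(X)/2}Z_\infty(X)$ and add $\frac12\log c$ times the Euler density to $L_n$. In both cases $\tau(\partial W)=\exp(2\pi i\int_W\omega)$. A cylinder gives $|\tau(X)|^2=\tau(X)\tau(\bar X)=1$. Thus $(\omega,\tau)\in\sC$.

Suppose $(\omega',\tau')$ arises from another such expansion of $Z$. The terms of weight $j<n$ have the same integrals, so $\tau'/\tau=\exp\int L$ with $L$ real of weight $n$. By Lemma~\ref{lem:unique} we have $\omega'=\omega$. The number $\int_{D\cup\bar D}L$ is real, and its exponential is $1$ by Lemma~\ref{lem:polygon}, so it vanishes. By Lemma~\ref{lem:unique} again, $\int L$ is a homomorphism $\pi_nMTH\to i\RR$. Then $\tau\exp(t\int L)$ is a path in $\sC$ from $\tau$ to $\tau'$.
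\end{proof}

\subsection{Deformations}

\begin{lemma}\label{lem:const}
The class in $\pi_0\sC$ is constant along a deformation $Z^t$.
\end{lemma}

\begin{proof}
By (G1) for $k=2$, the difference quotients which define $d\log Z^t_\lambda(v)$ converge uniformly in $t$. So this derivative is continuous in $t$. The estimate in Lemma~\ref{lem:exp} is also uniform in $t$. By induction on $j$, each $\alpha_j^t(v)$ is a uniform limit of continuous functions of $t$, so is continuous. The maps $L\mapsto d\int L$ and $(L,\omega)\mapsto d\int L+\cs_\omega$ are linear on finite dimensional real vector spaces, so we can choose real $L^t_j$ and $\omega^t$ continuously. Then \eqref{eq:flow} is uniform in $t$, and $Z^t_\infty(X)$ is continuous for each $X$. Hence so is $\tau^t(X)$. Since $\omega^t$ lies in a lattice it is constant, and $\tau^t/\tau^0$ is a path in $\Hom(\pi_nMTH,\TT)$.
\end{proof}

\begin{lemma}\label{lem:rg}
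In the situation of Theorem~\ref{thm:B} there is a deformation from $Z$ to $\tau$.
\end{lemma}

\begin{proof}
The family $Z\exp(-t\sum_{j\le n}\int L_j)$ deforms $Z$ to a system $\tilde Z$ with $\tilde Z(\lambda X)\to\tau(X)$. Now follow the renormalization group: set $Z^t(X)=\tilde Z(\lambda X)$ for $t=1/\lambda\in(0,1]$, and $Z^0=\tau$. Each $Z^t$ is a gapped system with a unique ground state, and $Z^t(X)$ is continuous. We must check that (G1) and (G2) are uniform for $\lambda\ge1$. In (G2) scaling multiplies the bound by $\lambda^{nc-N}$, and we may assume $N\ge nc$.

For (G1) fix $k$ and write
\[
 d\log Z^t=\cs_\omega+\sum_{n<j\le J}\lambda^{n-j}\alpha_j+\varrho_\lambda,\qquad \varrho_\lambda=d\log Z_\lambda-\sum_{j\le J}\lambda^{n-j}\alpha_j .
\]
The derivatives of the local terms in the first formula obey uniform bounds. Let $f(s)$ be $\varrho_\lambda(v)$ evaluated at the field $\phi+su$, where $\|u\|_m\le1$ and $0\le s\le1/m$. For $m$ large and $X$ $m$-flat, these backgrounds are as flat as we like. The constants in Lemma~\ref{lem:exp} do not depend on the sector, and by Proposition~\ref{prop:good} neither do the $\alpha_j$. So $f\lesssim\lambda^{n-J-1/2}$. By (G1) for $Z$ we have $f^{(k)}\lesssim\lambda^{c'}$, for an exponent $c'\ge n$ which does not depend on $J$. Apply \eqref{eq:interp} with $h=\lambda^{-c'}/m$:
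\[ f^{(k-1)}(0)\lesssim\lambda^{c'(k-1)+n-J-1/2}+1 . \]
For $J$ large this is bounded. Polarization in $u$ gives (G1), uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Theorem~\ref{thm:B} and Lemma~\ref{lem:const} define a homomorphism from phases to $\pi_0\sC$. It is surjective by Proposition~\ref{prop:char}. Along a path in $\sC$ the 1-form $d\log\tau$ is constant, so such a path is a deformation. Injectivity now follows from Lemma~\ref{lem:rg}.
\end{proof}

\appendix
\section{Gauge invariant polynomial functionals}

We prove the following theorem for any compact $H_n$ with an invariant splitting $\fh_n=\so_n\oplus\fk$. Compare \cite{A,BBH}.

\begin{theorem}\label{thm:app}
Let $\alpha$ be a local 1-form of weight $n$ which, on some nonempty sector, is closed and vanishes on infinitesimal automorphisms. Then $\alpha=d\int L+\cs_\omega$ for a local invariant $L$ of weight $n$ and some $\omega\in I$.
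\end{theorem}

We begin with the abelian case. Let $\fu$ be a finite dimensional real vector space. A \emph{polynomial functional} of a compactly supported $b\in\Omega^1(\RR^n;\fu)$ is the integral of a complex polynomial, without constant term, in the components of $b$ and their partial derivatives. The \emph{rank} of a monomial is the number of factors plus the number of derivatives.

\begin{lemma}\label{lem:ab}
Let $S$ be a polynomial functional, all of whose monomials have rank at least $n$, such that $S(b+d\zeta)=S(b)$ for all compactly supported $\zeta$. Then
\[ S(b)=\int q(db,\partial\,db,\dots)\,dx+\int\omega(b,db,\dots,db), \]
where $q$ is a polynomial and $\omega\in\Sym^{(n+1)/2}\fu^*_\CC$. The second term is absent if $n$ is even.
\end{lemma}

\begin{proof}
Polarize and choose a basis of $\fu$. We are led to $k$-linear functionals of scalar 1-forms $b_1,\dots,b_k$ which vanish when any $b_i$ is exact. Let $\ft=\CC^n$ be the abelian Lie algebra of translations. The space $K_p=\Sym\ft\otimes\bigwedge^p\ft$ consists of the constant coefficient differential operators from $p$-forms to functions. Precomposition with $d$ makes $K_\bullet$ the Koszul resolution of the trivial $\ft$-module. So there is an exact sequence
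\begin{equation}\label{eq:syz}
 0\to N\to K_1\to K_0\to\CC\to0,
\end{equation}
where $N$ consists of the operators which factor through $d$. The $k$-linear integrands form $K_1^{\otimes k}$, on which $\ft$ acts diagonally by total derivatives, and the functionals are its coinvariants. Let $C=(K_1\to K_0)^{\otimes k}$, a complex in degrees $0,\dots,k$. The gauge invariant functionals form $H_k(C_\ft)$. Those with an integrand depending only on the $db_i$ form the image of $H_k(C)=N^{\otimes k}$.

The tensor product of a free $\Sym\ft$-module with any $\ft$-module is free. In particular the terms of $C$ are free, and there is a spectral sequence $H_s(\ft;H_jC)\Rightarrow H_{s+j}(C_\ft)$. Here $H_jC$ is a sum of copies of $N^{\otimes j}$. Tensoring \eqref{eq:syz} with powers of $N$ gives, for $s\ge1$,
\[ H_s(\ft;N^{\otimes j})\cong H_{s+2}(\ft;N^{\otimes(j-1)})\cong\dots\cong H_{s+2j}(\ft;\CC)={\textstyle\bigwedge}^{s+2j}\ft . \]
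Everything is equivariant for $GL(\ft)$, which acts semisimply, with scalars measuring the rank. Hence the cokernel of $N^{\otimes k}\to H_k(C_\ft)$ is a sum of exterior powers of $\ft$. It vanishes in rank greater than $n$. In rank $n$ it is represented by gauge invariant functionals whose integrands lie in the $\bigwedge^n\ft$-isotypic part of $K_1^{\otimes k}$. Such integrands are totally antisymmetric in their $n$ indices, so they are sums of wedge products in which each $b_i$ enters as $b_i$ or as $db_i$.

We may therefore assume that $S(b)=\int\sigma(b,db)$, where $\sigma$ has degree $n$ in the Koszul algebra $\bigwedge\fu_\CC^*\otimes\Sym\fu_\CC^*$ on generators $b^i$ and $F^i=db^i$. Let $\nu=d\sigma$ in that algebra. Stokes' theorem on $[0,t]\times\RR^n$ shows that the derivative of $S$ in the direction $v$ is
\[ \int\sum_iv^i\wedge\frac{\partial\nu}{\partial F^i}(b,db). \]
By gauge invariance the forms $(\partial\nu/\partial F^i)(b,db)$ are unchanged under $b\mapsto b+d\zeta$, and we can make $b+d\zeta$ vanish at any given point. An element of the Koszul algebra of degree at most $n$ is determined by the form it defines on $\RR^n$ \cite[\S8]{FH1}. So $\partial\nu/\partial F^i$ is a polynomial in the $F$'s alone, and $\nu=\omega(F)+\nu'(b)$. Then $S$ and $\int\omega(b,db,\dots,db)$ have the same derivative, and both vanish at $b=0$.
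\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
We allow torsion. Thus we consider pairs $(e,\Theta)$ in which $\Theta$ is any connection; in a chart these are 1-forms with values in $\fu=\RR^n\oplus\fh_n$. Give $e$ weight zero, and give $\Theta$ and each derivative weight one. Let $\mathcal N$ be the space of 1-forms $v\mapsto\int\langle\Psi,v\rangle\,dx$ such that
\begin{enumerate}
\item $\Psi$ is a polynomial in $(\det e)^{-1}$ and the jets of $e$ and $\Theta$, and $\langle\Psi,v\rangle$ has weight $n$;
\item the density $\langle\Psi,v\rangle\,dx$ is independent of the chart and trivialization;
\item on fields $(dx,0)+b$ on $\RR^n$, with $b$ small and compactly supported, the 1-form is closed and vanishes on compactly supported infinitesimal automorphisms.
\end{enumerate}
The space $\mathcal N$ contains $\cs_\omega$. It contains $d\int L$ for every invariant polynomial $L$ of weight $n$ in the covariant derivatives of torsion and curvature. After integration by parts it also contains the pullback of $\alpha$ by the map which forgets the $\so_n$-component of $\Theta$. Here (iii) holds because every nonempty sector has backgrounds with arbitrarily large flat balls. It suffices to show that the first two kinds of element span $\mathcal N$, and then to set the torsion to zero.

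For $b=(b_e,b_\Theta)$ write $t\cdot b=(tb_e,t^2b_\Theta)$. Given $\alpha\in\mathcal N$, expand
\[ \alpha_{(dx,0)+t\cdot b}(t\cdot v)=t^k\gamma_b(v)+O(t^{k+1}),\qquad\gamma\ne0, \]
and call $k$ the order of $\alpha$. The 1-form $\gamma$ is closed, so it is the derivative of the polynomial functional $S(b)=\int_0^1\gamma_{sb}(b)\,ds$. The vector field $t\xi$ and the infinitesimal gauge transformation $t^2\zeta$ together change the field by $t\cdot\bigl((d\xi,d\zeta)+O(t)\bigr)$. Hence $S$ is invariant under abelian gauge transformations. The weight of a monomial is its rank minus the number of factors of $b_e$, so all ranks are at least $n$, and Lemma~\ref{lem:ab} applies.

Both terms in that lemma may be taken homogeneous of weight $n$ and order $k$. The second has rank $n$, so it does not involve $b_e$. By (ii), $S$ is invariant under $H_n$, acting by an orthogonal change of coordinates together with a constant gauge transformation. After averaging, $q$ is invariant and $\omega\in I$. The leading terms in $t$ of the torsion and curvature are $t\,db_e$ and $t^2db_\Theta$. Substitute their symmetrized covariant derivatives into $q$ to obtain an invariant $L$ of weight $n$. Then $\alpha-d\int L-\cs_{\omega/2\pi i}$ lies in $\mathcal N$ and vanishes to order greater than $k$.

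This process stops. At a point where $e=dx$, the expression $\langle\Psi,v\rangle$ is a polynomial of degree at most $n$ in the jet of $b$. So it is zero if $\alpha$ vanishes to order greater than $2n+2$. A linear change of coordinates achieves $e=dx$ at any given point, so then $\Psi=0$ by (ii).
\end{proof}

\begin{thebibliography}{KKNO}

\bibitem[A]{A} I. M. Anderson, \emph{Natural variational principles on Riemannian manifolds}, Ann. of Math. \textbf{120} (1984), 329--370.

\bibitem[ABP]{ABP} M. Atiyah, R. Bott, and V. K. Patodi, \emph{On the heat equation and the index theorem}, Invent. Math. \textbf{19} (1973), 279--330.

\bibitem[APS]{APS} M. Atiyah, V. K. Patodi, and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem[BBH]{BBH} G. Barnich, F. Brandt, and M. Henneaux, \emph{Local BRST cohomology in Einstein-Yang-Mills theory}, Nuclear Phys. B \textbf{455} (1995), 357--408.

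\bibitem[Be]{Be} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem[ChS]{ChS} J. Cheeger and J. Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. \textbf{1167}, Springer, 1985, 50--80.

\bibitem[FH1]{FH1} D. S. Freed and M. J. Hopkins, \emph{Chern-Weil forms and abstract homotopy theory}, Bull. Amer. Math. Soc. \textbf{50} (2013), 431--468.

\bibitem[FH2]{FH2} D. S. Freed and M. J. Hopkins, \emph{Reflection positivity and invertible topological phases}, Geom. Topol. \textbf{25} (2021), 1165--1330.

\bibitem[FK]{FK} J. Fr\"ohlich and T. Kerler, \emph{Universality in quantum Hall systems}, Nuclear Phys. B \textbf{354} (1991), 369--417.

\bibitem[FS]{FS} J. Fr\"ohlich and U. M. Studer, \emph{$U(1)\times SU(2)$-gauge invariance of non-relativistic quantum mechanics, and generalized Hall effects}, Comm. Math. Phys. \textbf{148} (1992), 553--600.

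\bibitem[Gi]{Gi} P. B. Gilkey, \emph{Curvature and the eigenvalues of the Laplacian for elliptic complexes}, Adv. Math. \textbf{10} (1973), 344--382.

\bibitem[Gr]{Gr} D. Grady, \emph{Deformation classes of invertible field theories and the Freed-Hopkins conjecture}, arXiv:2310.15866.

\bibitem[HS]{HS} M. J. Hopkins and I. M. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. \textbf{70} (2005), 329--452.

\bibitem[Ka]{Ka} A. Kapustin, \emph{Symmetry protected topological phases, anomalies, and cobordisms: beyond group cohomology}, arXiv:1403.1467.

\bibitem[KKNO]{KKNO} U. Karras, M. Kreck, W. D. Neumann, and E. Ossa, \emph{Cutting and pasting of manifolds; SK-groups}, Publish or Perish, 1973.

\bibitem[KM]{KM} A. Kriegl and P. W. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem[KT]{KT} R. C. Kirby and L. R. Taylor, \emph{A calculation of $\mathrm{Pin}^+$ bordism groups}, Comment. Math. Helv. \textbf{65} (1990), 434--447.

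\bibitem[MM]{MM} D. Marolf and H. Maxfield, \emph{Transcending the ensemble: baby universes, spacetime wormholes, and the order and disorder of black hole information}, J. High Energy Phys. (2020), no. 8, 044.

\bibitem[MW]{MW} J. McNamara and Z. Wang, \emph{Wormholes as red herrings: reflection positivity and the reconstruction of unitary quantum field theories}, arXiv:2607.01322.

\bibitem[OS]{OS} K. Osterwalder and R. Schrader, \emph{Axioms for Euclidean Green's functions}, Comm. Math. Phys. \textbf{31} (1973), 83--112.

\bibitem[Y]{Y} K. Yonekura, \emph{On the cobordism classification of symmetry protected topological phases}, Comm. Math. Phys. \textbf{368} (2019), 1121--1173.

\bibitem[YY]{YY} M. Yamashita and K. Yonekura, \emph{Differential models for the Anderson dual to bordism theories and invertible QFT's, I}, arXiv:2106.09270.

\end{thebibliography}

\end{document}
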